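\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\noindent\textbf{\Large A criterion for the Heyde characterization theorem\\ on locally compact Abelian groups}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\textbf{Abstract}

\medskip
\noindent Heyde's theorem states that independent real random variables $\xi_1,\xi_2$ are Gaussian if the conditional distribution of $\xi_1+\alpha\xi_2$ given $\xi_1+\xi_2$ is symmetric and $\alpha\ne0,-1$. We determine all pairs $(X,\alpha)$, where $X$ is a second countable locally compact Abelian group and $\alpha$ is a topological automorphism of $X$, for which this symmetry forces both distributions to be convolutions of Gaussian and Haar distributions. No assumption is made on the characteristic functions. For compact groups the criterion takes an arithmetic form. We also find all distributions with the symmetry property, for an arbitrary automorphism, on every discrete group without elements of order $2$ and on a class of totally disconnected groups.

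\medskip
\noindent\textbf{Keywords} Heyde theorem $\cdot$ Locally compact Abelian group $\cdot$ Topological automorphism $\cdot$ Haar distribution $\cdot$ Algebraic unit

\medskip
\noindent\textbf{Mathematics Subject Classification} Primary 43A35 Secondary 60B15 $\cdot$ 62E10

\section{Introduction}

Let $\xi$ and $\zeta$ be random variables with values in a topological Abelian group. To say that the conditional distribution of $\zeta$ given $\xi$ is symmetric is to say that $(\xi,\zeta)$ and $(\xi,-\zeta)$ have the same distribution. C.C.~Heyde discovered that this property of two linear forms singles out the Gaussian law (\cite{He}, see also \cite[\S 13.4]{KLR}). For two summands his result reads as follows.

\begin{thmA}
Let $\xi_1,\xi_2$ be independent real random variables and let $\alpha\neq0,-1$. If the conditional distribution of $\xi_1+\alpha\xi_2$ given $\xi_1+\xi_2$ is symmetric, then $\xi_1$ and $\xi_2$ are Gaussian.
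\end{thmA}

On a locally compact Abelian group $X$ one takes topological automorphisms as coefficients. After a change of variables the forms become
$$L_1=\xi_1+\xi_2,\qquad L_2=\xi_1+\alpha\xi_2,\qquad \alpha\in\Aut(X),$$
where $\xi_1,\xi_2$ are independent and have distributions $\mu_1,\mu_2$. We call $(\mu_1,\mu_2)$ a \emph{symmetric pair} for $\alpha$ if the conditional distribution of $L_2$ given $L_1$ is symmetric. Let $\Gamma(X)$ be the set of Gaussian distributions, and let $I(X)$ be the set of shifts of Haar distributions of compact subgroups. We say that \emph{the Heyde theorem holds for $(X,\alpha)$} if both members of every symmetric pair belong to $\Gamma(X)*I(X)$. For totally disconnected $X$ this class is just $I(X)$.

Suppose that $X$ has no elements of order $2$ and that
\begin{equation}\label{ker}
\Ker(I+\alpha)=\{0\}.
\end{equation}
G.M.~Feldman proved that the Heyde theorem then holds if $X$ is finite \cite{F04} or, more generally, discrete \cite{Fdisc}. He also settled the case of the $p$-adic numbers, where (\ref{ker}) is not sufficient \cite{Fpadic}. One-dimensional solenoids were studied by M.~Myronyuk \cite{My}. Our starting point is the main theorem of \cite{F21}.

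\begin{thmB}[{\cite[Theorem 2.1]{F21}}]
Let $X$ be a compact totally disconnected Abelian group without elements of order $2$. The Heyde theorem holds for $(X,\alpha)$ for every $\alpha$ satisfying $(\ref{ker})$ if and only if $X$ is topologically isomorphic to a direct product
\begin{equation}\label{prod}
\prod_{p>2}X_p,\qquad X_p\ \text{a finite $p$-group},
\end{equation}
over the odd primes $p$.
\end{thmB}

The same paper shows that every nonzero compact connected group without elements of order $2$ has an automorphism satisfying (\ref{ker}) for which the Heyde theorem fails. It also exhibits an automorphism $\alpha\ne I$ of a two-dimensional solenoid for which the theorem holds \cite[Theorem 4.1, Proposition 4.2]{F21}. Thus the answer depends on $\alpha$ in an essential way. Later work either assumes that the characteristic functions do not vanish \cite{F23,F25b} or treats special classes of groups. In particular, symmetric pairs for arbitrary $\alpha$ are described in \cite{F25a} for products $\prod_{p>2}X_p$ in which each $X_p$ is a cyclic $p$-group or the group of $p$-adic integers, and in \cite{F26} for discrete torsion groups with cyclic $p$-components and no elements of order $2$.

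In \S 2 we give a necessary and sufficient condition for the Heyde theorem to hold for $(X,\alpha)$, with no restriction on $X$ or on $\alpha$. In \S 3 we make the condition explicit for compact groups and remove the hypothesis of total disconnectedness from Theorem B. In \S 4 we extend the descriptions in \cite{F25a,F26} just mentioned to a class of groups with arbitrary $p$-components, $p>2$. We consider two random variables only, since for three or more the characterization breaks down already on finite groups \cite{F04}.

Several of our tools come from earlier work. Finite differences and comparison of $\ell^2$-norms are standard in this subject (see \cite{Fbook}). Densities of the type used in our counterexamples occur in \cite[\S 4]{F21}. The operator $(I+\alpha)(I-\alpha)^{-1}$ and the identities (\ref{one}) below appear in \cite[Lemma 2.5]{F25a}, where they are applied to characters with a finite orbit. The main new steps are a reduction of the general problem to compact subgroups and a binomial expansion of (\ref{one}), which needs no finiteness of orbits.

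All groups $X$ are second countable, locally compact and Abelian. We use the duality and structure theory freely \cite{HR}. The character group of $X$ is $Y$, the value of $y\in Y$ at $x\in X$ is $(x,y)$, and $A(Y,K)$ is the annihilator of a subgroup $K$. The adjoint of a homomorphism $p$ is $\tilde p$, the identity map is $I$, and $2K=\{2x:x\in K\}$. We write $c_X$ for the connected component of zero and $b_X$ for the subgroup of compact elements.

For a distribution $\mu$ we denote by $\hat\mu$ its characteristic function, by $\sigma(\mu)$ its support, by $p_*\mu$ its image under a map $p$, and by $\bar\mu$ its image under $x\mapsto-x$. The point mass at $x$ is $E_x$, and the Haar distribution of a compact subgroup $K$ is $m_K$. The function $\hat m_K$ is the indicator of $A(Y,K)$. The Gaussian distributions are those with characteristic functions $(x,y)e^{-\varphi(y)}$, where $x\in X$ and $\varphi\ge0$ is continuous and satisfies
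\begin{equation}\label{par}
\varphi(y+z)+\varphi(y-z)=2\varphi(y)+2\varphi(z).
\end{equation}
Every such function is a characteristic function \cite[Chapter IV, \S 6]{Pa}. Finally, any characteristic function $f=\hat\mu$ satisfies
\begin{gather}
1-\operatorname{Re}f(y+z)\le2(1-\operatorname{Re}f(y))+2(1-\operatorname{Re}f(z)),\label{in1}\\
|f(y+z)-f(y)f(z)|^2\le1-|f(y)|^2.\label{in2}
\end{gather}
The set $\{f=1\}$ is a closed subgroup, and $\mu$ is supported in its annihilator.

\section{The Heyde theorem on arbitrary locally compact Abelian groups}

Fix $\alpha\in\Aut(X)$. We call a compact subgroup $K$ of $X$ \emph{admissible} if
$$2K\subset(I-\alpha)(K).$$
We do not require $K$ to be $\alpha$-invariant. As the proof below shows, the admissible subgroups are exactly those for which $(m_K,m_K)$ is a symmetric pair (compare \cite[Proposition 2.8]{F21}). Our main result says that they carry every obstruction beyond the two obvious ones.

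\begin{theorem}\label{main}
Let $X$ be a second countable locally compact Abelian group and let $\alpha\in\Aut(X)$. The Heyde theorem holds for $(X,\alpha)$ if and only if the following two conditions are satisfied:
\begin{itemize}
\item[\rm(i)] $X$ has no elements of order $2$, and $\Ker(I+\alpha)=\{0\}$;
\item[\rm(ii)] every compact subgroup $K$ with $2K\subset(I-\alpha)(K)$ satisfies
$$K\cap\Ker(I-\alpha)=\{0\},\qquad\alpha(K)=K,\qquad(I+\alpha)(K)=2K.$$
\end{itemize}
In this case every symmetric pair has the form $\mu_j=\gamma_j*m_K$, where $\gamma_j\in\Gamma(X)$ and $K$ is one admissible subgroup, the same for $j=1,2$.
\end{theorem}

The proof rests on six lemmas. The first is well known (see \cite[Lemma 16.1]{Fbook}).

\begin{lemma}\label{Leq}
A pair $(\mu_1,\mu_2)$ is symmetric if and only if
\begin{equation}\label{heyde}
\hat\mu_1(u+v)\hat\mu_2(u+\tilde\alpha v)=\hat\mu_1(u-v)\hat\mu_2(u-\tilde\alpha v),\qquad u,v\in Y.
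\end{equation}
If it is symmetric, then so is $(\mu_1*\bar\mu_1,\mu_2*\bar\mu_2)$. The pair $(p_*\mu_1,p_*\mu_2)$ is then symmetric for $\alpha'$ whenever $p$ is a continuous homomorphism with $p\alpha=\alpha'p$. Moreover,
\begin{equation}\label{conv}
(I-\alpha)_*\mu_2=2_*\mu_1*(I+\alpha)_*\mu_2,\qquad
(\alpha-I)_*\mu_1=(I+\alpha)_*\mu_1*(2\alpha)_*\mu_2.
\end{equation}
\end{lemma}

\begin{proof}
The two sides of (\ref{heyde}) are the characteristic functions of $(L_1,L_2)$ and $(L_1,-L_2)$. The next two assertions follow at once. For (\ref{conv}), put $u=v$ and $u=\tilde\alpha v$.
\end{proof}

\begin{lemma}\label{Lclass}
Let $f=\hat\mu$ and $O=\{y:f(y)\ne0\}$. Then $\mu\in\Gamma(X)*I(X)$ if and only if
\begin{equation}\label{class}
f(y+z)\overline{f(y)f(z)}\ge0,\qquad|f(y+z)f(y-z)|=|f(y)f(z)|^2,\qquad y,z\in O.
\end{equation}
In this case $O$ is an open subgroup and $\mu=\gamma*m_{A(X,O)}$ with $\gamma\in\Gamma(X)$. If $|f|$ takes a value in $(0,1)$ and $\inf_O|f|>0$, then $\mu\notin\Gamma(X)*I(X)$.
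\end{lemma}

\begin{proof}
The necessity of (\ref{class}) is clear. Conversely, (\ref{class}) shows that $O$ is an open subgroup, that $f/|f|$ is a character of $O$, and that $\varphi=-\log|f|$ satisfies (\ref{par}) on $O$. The character extends to $Y$. The function $\varphi$ is the diagonal of a positive semidefinite symmetric biadditive form. Extend this form to $O\otimes\Q$ and compose it with a $\Q$-linear projection $Y\otimes\Q\to O\otimes\Q$. We obtain a nonnegative extension of $\varphi$ to $Y$ satisfying (\ref{par}). It is continuous because its square root is even, subadditive and continuous at zero. This gives the stated representation. The last assertion follows from $\varphi(my)=m^2\varphi(y)$.
\end{proof}

Define maps of $X^2$ by $T(x_1,x_2)=(x_1+x_2,x_1+\alpha x_2)$ and $J(x_1,x_2)=(x_1,-x_2)$. A pair is symmetric exactly when $T_*(\mu_1\times\mu_2)$ is $J$-invariant.

\begin{lemma}\label{Ldelta}
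Suppose that $X$ has no elements of order $2$. Let $G$ be a closed subgroup such that $2G\subset(I-\alpha)(G)$ and $I-\alpha$ maps $G$ homeomorphically onto its image. Then there is a continuous endomorphism $\delta$ of $G$ such that, on $G$,
\begin{equation}\label{delta}
(I-\alpha)\delta=I+\alpha,\qquad(I-\alpha)(I+\delta)=2I,\qquad(I-\alpha)(I-\delta)=-2\alpha.
\end{equation}
Put $\eta=\delta(I-\delta^2)$ and
$$S(x_1,x_2)=\bigl(-\delta x_1+(I-\delta)x_2,\ (I+\delta)x_1+\delta x_2\bigr),\qquad x_1,x_2\in G.$$
\begin{itemize}
\item[\rm(a)] $S$ is an involutive automorphism of $G^2$. Let $\lambda_1,\lambda_2$ be distributions on $G$. If $\lambda_1\times\lambda_2$ is $S$-invariant, then $(\lambda_1,\lambda_2)$ is symmetric. If some shifts of $\lambda_1$ and $\lambda_2$ in $X$ form a symmetric pair, then $\lambda_1\times\lambda_2$ is invariant under $x\mapsto Sx+x_0$ for some $x_0\in G^2$.
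\item[\rm(b)] A compact subgroup $K\subset G$ is admissible if and only if $\delta(K)\subset K$. For such $K$, the equalities $\alpha(K)=K$ and $(I+\alpha)(K)=2K$ hold together if and only if $\eta(K)=K$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\delta x=(I-\alpha)|_G^{-1}(2x)-x$. Then (\ref{delta}) holds, and it gives $TS=JT$ on $G^2$. Since $T$ is injective on $G^2$, we get $S^2=I$. The first claim about $\lambda=\lambda_1\times\lambda_2$ also follows.

If shifts of $\lambda_1,\lambda_2$ form a symmetric pair, then $E_z*T_*\lambda=E_{Jz}*T_*S_*\lambda$ for some $z\in X^2$. The two sides are concentrated on cosets of the $\sigma$-compact subgroup $T(G^2)$. Hence $Jz-z=Tx_0$ with $x_0\in G^2$. So $\lambda$ and $E_{x_0}*S_*\lambda$ have the same image under the continuous injection $T$. They therefore agree on compact sets and are equal.

By (\ref{delta}), $K$ is admissible if and only if $(I+\delta)(K)\subset K$, which is the first claim of (b). The equality $\eta(K)=K$ means that each of $\delta$, $I+\delta$, $I-\delta$ maps $K$ onto $K$. By (\ref{delta}) this means that
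$$(I+\alpha)(K)=2K=2\alpha(K)=(I-\alpha)(K).$$
These equalities imply $\alpha(K)=K$, since multiplication by $2$ is injective. Conversely, if $\alpha(K)=K$ and $(I+\alpha)(K)=2K$, then $(I-\alpha)(K)\subset2K+(I+\alpha)(K)=2K$, and all the displayed equalities hold.
\end{proof}

\begin{lemma}\label{Ldisc}
Let $X$ be discrete and without elements of order $2$, let $\alpha\in\Aut(X)$ be arbitrary, and let $(\mu_1,\mu_2)$ be a symmetric pair. Let $G$ be the subgroup generated by $\sigma(\mu_2)-\sigma(\mu_2)$, and put $F=(I+\alpha)(G)$. Then $F$ is finite, $(I-\alpha)(F)=F$, $\mu_2=\mu_2*m_F$, and $\mu_1$ is a shift of $\mu_2$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the $\ell^2$-norm. We have $\|p_*\mu\|\ge\|\mu\|$, with equality if and only if $p$ is injective on $\sigma(\mu)$. Also $\|\mu*\lambda\|\le\|\mu\|$. By strict convexity, equality holds here only if all the shifts $\mu*E_x$, $x\in\sigma(\lambda)$, coincide. From (\ref{conv}) we obtain
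$$\|\mu_2\|\le\|(I-\alpha)_*\mu_2\|\le\|2_*\mu_1\|=\|\mu_1\|\le\|(\alpha-I)_*\mu_1\|\le\|(2\alpha)_*\mu_2\|=\|\mu_2\|,$$
so equality holds throughout. Equality in the second step shows that $2_*\mu_1$ is invariant under $F$, whence $F$ is finite, and that $(I-\alpha)_*\mu_2$ is a shift of $2_*\mu_1$. The order of $F$ is odd, so $2F=F$.

The variable $(I+\alpha)\xi_2$ takes values in a single coset of $F$, and $(I-\alpha)\xi_2=2\xi_2-(I+\alpha)\xi_2$. Therefore the distribution $(I-\alpha)_*\mu_2=(I-\alpha)_*\mu_2*m_F$ is a shift of $2_*(\mu_2*m_F)$. Thus $2_*\mu_1$ is a shift of $2_*(\mu_2*m_F)$, necessarily by an element of $2X$. Hence $\mu_1$ is a shift of $\mu_2*m_F$. Since $\|\mu_1\|=\|\mu_2\|$, it follows that $\mu_2*m_F=\mu_2$.

In particular $F\subset G$, so $(I+\alpha)(F)\subset F$ and $(I-\alpha)(F)\subset F$. Equality in the first step shows that $I-\alpha$ is injective on $\sigma(\mu_2)$, which contains a coset of $F$. So $(I-\alpha)(F)=F$.
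\end{proof}

By the structure theorem, $X_1=c_X+b_X$ is an open subgroup of the form $\R^n\times b_X$ with $\R^n\subset c_X$. The group $X/X_1$ is torsion-free, and $c_X\cap b_X$ is compact. Every topological automorphism of $X$ preserves $c_X$, $b_X$ and $X_1$.

\begin{lemma}\label{Lconc}
Let $(\mu_1,\mu_2)$ be a symmetric pair on any group $X$, and put $\nu_j=\mu_j*\bar\mu_j$. Then the distributions $(I+\alpha)_*\nu_j$ are supported in $X_1$. The distributions $(4(I+\alpha)^3)_*\nu_j$ are supported in $\R^n\times C$ for some compact subgroup $C\subset b_X$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Ldisc} to the images of $\nu_1,\nu_2$ in the torsion-free group $X/X_1$. There $F=\{0\}$. Since $0\in\sigma(\nu_j)$, the first assertion follows.

Put $Z=X_1/c_X$, and let $\beta$ be the adjoint of the automorphism of $Z$ induced by $\alpha$. Let $g_j\ge0$ be the characteristic function of the image of $(I+\alpha)_*\nu_j$ in $Z$. All elements of $Z$ are compact, so its character group has a base at zero consisting of compact open subgroups. Choose such a subgroup $U$ with $g_1,g_2>0$ on $U+\beta(U)$. For $\psi_j=-\log g_j$, equation (\ref{heyde}) gives
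\begin{equation}\label{loc}
\psi_1(u+v)+\psi_2(u+\beta v)=\psi_1(u-v)+\psi_2(u-\beta v),\qquad u,v\in U.
\end{equation}
Take $w\in U'=U\cap\beta^{-1}(U)\cap\beta^{-2}(U)$ and put
$$h=2(I-\beta)w,\qquad k=(I-\beta^2)w,\qquad l=2(I+\beta)w,\qquad y=2(I-\beta^2)w.$$
Take successive differences of (\ref{loc}) in $(u,v)$ with the steps $(\beta h,h)$, $(k,k)$, $(-\beta l,l)$, which lie in $U^2$. They remove the fourth, the third and the second term respectively, and each step moves $u+v$ by $y$. Hence $m\mapsto\psi_1(my)$ is a bounded polynomial on $\Z$, so $\psi_1(y)=\psi_1(0)=0$.

Now put $u=\beta l$, $v=l$ in (\ref{loc}). The right-hand side is $\psi_1(-y)=0$, and $\psi_j\ge0$. Therefore
$$g_1(2(I+\beta)^2w)=g_2(4\beta(I+\beta)w)=1,\qquad w\in U'.$$
It follows that $g_1(4(I+\beta)^2w)=g_2(4(I+\beta)^2w)=1$ for all $w$ in the open subgroup $U''=\{w\in U':\beta^{-1}(I+\beta)w\in U'\}$. So the images in $Z$ of the distributions $(4(I+\alpha)^3)_*\nu_j$ are supported in the compact subgroup $A(Z,U'')$. Its preimage in $X_1$ has the form $\R^n\times C$.
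\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{Lkey}
Let $W$ be the character group of a group $G$, and let $\delta$ be a continuous endomorphism of $W$. Put $\varepsilon=I-\delta^2$ and $\eta=\delta\varepsilon$. Suppose that $W$ has an open connected subgroup $W_0$ with $\eta(W_0)=W_0$, and that
\begin{equation}\label{star}
\eta^{-1}(M)\subset M\quad\text{for every subgroup $M\supset W_0$ with $\delta(M)\subset M$.}
\end{equation}
Let $f_1,f_2$ be characteristic functions on $W$ such that, for some character $\chi$ of $W^2$,
\begin{equation}\label{Seq}
f_1(u)f_2(v)=\chi(u,v)\,f_1(-\delta u+(I+\delta)v)\,f_2((I-\delta)u+\delta v),\qquad u,v\in W.
\end{equation}
Then $f_1$ and $f_2$ have the same zeros, and both satisfy $(\ref{class})$.
\end{lemma}

\begin{proof}
The hypotheses are preserved if we interchange $f_1$ and $f_2$ and replace $\delta$ by $-\delta$. So every statement proved for $f_1$ has a counterpart for $f_2$. Put $\psi_j=-\log|f_j|^2\in[0,\infty]$ and $O_j=\{\psi_j<\infty\}$. The functions $\psi_j$ are even. Taking $v=0$ or $u=0$ in (\ref{Seq}), we get
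\begin{equation}\label{one}
\psi_1(y)=\psi_1(\delta y)+\psi_2((I-\delta)y),\qquad\psi_2(y)=\psi_2(\delta y)+\psi_1((I+\delta)y).
\end{equation}

1. Define $\Psi_{2s}(y)=\psi_1(\varepsilon^sy)$ and $\Psi_{2s+1}(y)=\psi_2((I-\delta)\varepsilon^sy)$ for $s\ge0$. By (\ref{one}), $\Psi_k(y)=\Psi_k(\delta y)+\Psi_{k+1}(y)$ for all $k\ge0$. Induction on $m$ gives
\begin{equation}\label{binom}
\psi_1(y)=\sum_{k=0}^m\binom mk\Psi_k(\delta^{m-k}y),\qquad y\in W.
\end{equation}
Put
$$N=\{y\in W:\ \psi_1(\delta^r\varepsilon^sy)\to0\ \text{ as }r+s\to\infty,\ r,s\ge0\}.$$
Inequality (\ref{in1}), applied to the characteristic function $|f_1|^2$, shows that $N$ is a subgroup. Clearly $\delta(N)\subset N$. We claim that $O_1=N$.

Let $y\in O_1$ and $r,s\ge1$. Keep only the term $k=2s$ in (\ref{binom}) with $m=r+2s$. Since $\binom mk\ge m$ for $0<k<m$, we obtain
$$\psi_1(\delta^r\varepsilon^sy)\le\frac{\psi_1(y)}{r+2s}.$$
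Thus $\eta(O_1)\subset N$. The neighbourhood of zero $O_1\cap W_0$ generates $W_0$, so $W_0=\eta(W_0)\subset N$. Now (\ref{star}) gives $O_1\subset N$.

Conversely, let $y\in N$. Since $\Psi_{2s+1}\le\Psi_{2s}$, all terms of (\ref{binom}) are finite for large $m$. So $y\in O_1$, and the claim is proved.

2. Both $O_1$ and $\eta(O_1)$ are $\delta$-invariant subgroups containing $W_0$. Applying (\ref{star}) to $M=\eta(O_1)$, we get $\eta(O_1)=O_1$. Hence each of $\delta$, $I+\delta$, $I-\delta$ maps $O_1$ onto itself. By (\ref{one}), $O_1=(I-\delta)(O_1)\subset O_2$. By symmetry $O_1=O_2$. Denote this subgroup by $O$.

3. On $O^2$ no factor in (\ref{Seq}) vanishes. Write $\Delta_hf(y)=f(y+h)/f(y)$. Take successive multiplicative differences of (\ref{Seq}) with the steps
$$(h,0),\qquad((I+\delta)k,\delta k),\qquad(\delta l,-(I-\delta)l),\qquad h,k,l\in O.$$
They remove $f_2(v)$, the character $\chi$ and the other two factors on the right. What remains is $\Delta_h\Delta_{(I+\delta)k}\Delta_{\delta l}f_1=1$. By item 2, all third differences of $f_1$ on $O$ equal $1$. Consequently
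$$B(y,z)=\frac{f_1(y+z)}{f_1(y)f_1(z)},\qquad y,z\in O,$$
is a homomorphism in each variable. The identity $B(y,z)B(y,-z)=1$ gives the second condition in (\ref{class}). Also $B(y,z)=B(-y,-z)=\overline{B(y,z)}$, so $B$ is real.

It remains to show that $B>0$. Fix $y,z\in O$. By (\ref{in2}), $B(y',z)>0$ whenever $\psi_1(y')$ is small enough. Since $\delta^2+\varepsilon=I$, we have
$$y=\sum_{k=0}^m\binom mk\delta^{2k}\varepsilon^{m-k}y.$$
As $y\in N$, for large $m$ all the numbers $B(\delta^{2k}\varepsilon^{m-k}y,z)$, $0\le k\le m$, are positive. Hence $B(y,z)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Necessity.} Suppose that $x\ne0$ satisfies $2x=0$ or $\alpha x=-x$. Put $\mu=\frac23E_0+\frac13E_x$. The pair $(\mu,\mu)$ is symmetric. Indeed, in the first case $L_2=-L_2$, and in the second case interchanging $\xi_1$ and $\xi_2$ fixes $L_1$ and changes the sign of $L_2$. Since $|\hat\mu|\ge\frac13$ and $|\hat\mu|\not\equiv1$, Lemma \ref{Lclass} shows that $\mu\notin\Gamma(X)*I(X)$. So (i) is necessary, and we assume it from now on.

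Let $K$ be admissible. For a nontrivial character $y_0$ of $K$, let $\omega$ be the distribution with the even density
$$\rho(x)=1+\tfrac12\operatorname{Re}(x,y_0)$$
with respect to $m_K$. The function $\hat\omega$ takes finitely many values, one of which is $\frac14$ or $\frac12$. So $\omega\notin\Gamma(X)*I(X)$. Suppose that $K$ violates (ii). We choose $y_0$ so that $\omega$ belongs to a symmetric pair.

1. Let $K$ contain an element $x\ne0$ with $\alpha x=x$. The group $T(K^2)$ contains $\{0\}\times(I-\alpha)(K)$, and $2K+2\alpha(K)\subset(I-\alpha)(K)$. Hence $T(K^2)$ is $J$-invariant, and so is its Haar distribution $T_*(m_K\times m_K)$. Take $y_0$ with $(x,y_0)\ne1$. The shift by $(x,-x)$ preserves both $T$ and $m_K\times m_K$, and it multiplies the function $(x_1,y_0)$ by $(x,y_0)$. Therefore the complex measure $(x_1,y_0)\,dm_K(x_1)\,dm_K(x_2)$ has zero image under $T$. Thus $T_*(\omega\times m_K)=T_*(m_K\times m_K)$, and $(\omega,m_K)$ is symmetric.

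In the remaining cases $I-\alpha$ is injective on $K$, and Lemma \ref{Ldelta} applies with $G=K$. One of $\delta$, $I+\delta$, $I-\delta$ is then not surjective. Take $y_0$ trivial on its image. Write $S(x_1,x_2)=(x_1',x_2')$, and note that $S$ preserves $m_K\times m_K$.

2. If the map is $\delta$, then $\rho(x_1')=\rho(x_2)$ and $\rho(x_2')=\rho(x_1)$. So $(\omega,\omega)$ is symmetric.

3. If it is $I+\delta$, then $\rho(x_2')=\rho(-x_2)=\rho(x_2)$. So $(m_K,\omega)$ is symmetric.

4. If it is $I-\delta$, then $\rho(x_1')=\rho(-x_1)=\rho(x_1)$. So $(\omega,m_K)$ is symmetric.

\medskip
\emph{Sufficiency.} Assume (i) and (ii), and let $(\mu_1,\mu_2)$ be a symmetric pair. Let $\pi:X_1\to\R^n$ be the projection with kernel $b_X$. Then $\pi\alpha=a\pi$ for an invertible linear operator $a$. Put
$$P=4(I+\alpha)^{n+3},\qquad\mu_j'=P_*\mu_j,\qquad\nu_j'=\mu_j'*\bar\mu_j'.$$
The pairs $(\mu_1',\mu_2')$ and $(\nu_1',\nu_2')$ are symmetric. Let $G$ be the closed subgroup generated by $\sigma(\nu_1')\cup\sigma(\nu_2')$.

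1. \emph{The subgroup $G$.} Lemma \ref{Lconc}, applied to the pair $((I+\alpha)^n)_*\mu_j$, gives $G\subset\R^n\times C$ with $C$ compact. Hence $\pi|_G$ is proper, $K=G\cap b_X$ is compact, and $G/K$ is topologically isomorphic to the closed subgroup $\pi(G)$ of $\R^n$. Let $V$ be the linear span of $\pi(G)$. The first assertion of Lemma \ref{Lconc} gives $V\subset(I+a)^n(\R^n)$, so $I+a$ is injective on $V$.

Apply the first equality of (\ref{conv}) to $\nu_1',\nu_2'$, and recall that $0\in\sigma(\nu_j')$. We see that $2\sigma(\nu_1')$ and $(I+\alpha)(\sigma(\nu_2'))$ lie in the closure of $(I-\alpha)(G)$. Since $2I=(I+\alpha)+(I-\alpha)$, so does $2\sigma(\nu_2')$. Thus
$$2G\subset\overline{(I-\alpha)(G)}.$$
Applying $\pi$, we get $V\subset(I-a)(V)$. By comparing dimensions, $I-a$ maps $V$ bijectively onto itself. In particular $a(V)=V$.

It follows that $(I-\alpha)|_G$ is proper, and that $x\in K$ whenever $x\in G$ and $(I-\alpha)x\in b_X$. So $(I-\alpha)(G)$ is closed, $2G\subset(I-\alpha)(G)$, and $K$ is admissible. By (ii), $I-\alpha$ is injective on $K$, and hence on $G$. Being proper, it is a homeomorphism of $G$ onto its image. Thus Lemma \ref{Ldelta} applies to $G$. Let $\delta$ and $\eta$ be as in that lemma.

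2. \emph{The hypotheses of Lemma \ref{Lkey}.} Let $W$ be the character group of $G$, and put $W_0=A(W,K)$. This subgroup is open. It is the character group of $\pi(G)\cong\R^r\times\Z^s$, so it is connected. On $\pi(G)$ the map $\delta$ induces the restriction of the operator $d=(I-a)^{-1}(I+a)$ of $V$. The operators
$$d,\qquad I+d=2(I-a)^{-1},\qquad I-d=-2a(I-a)^{-1}$$
are invertible on $V$, and every character of $\pi(G)$ extends to $V$. Therefore $\tilde\eta(W_0)=W_0$.

Let $M\supset W_0$ be a $\tilde\delta$-invariant subgroup of $W$. It is open, hence closed, and $K'=A(G,M)$ is a $\delta$-invariant compact subgroup. By Lemma \ref{Ldelta}(b) and (ii), $\eta(K')=K'$. If $\tilde\eta y\in M$, then $y$ annihilates $\eta(K')=K'$, so $y\in M$. This proves (\ref{star}) for $\tilde\delta$.

Choose $x_j\in\sigma(\mu_j')$. The distributions $\lambda_j=\mu_j'*E_{-x_j}$ are supported in $G$. By Lemma \ref{Ldelta}(a), their characteristic functions on $W$ satisfy (\ref{Seq}) with $\tilde\delta$ in place of $\delta$. Lemma \ref{Lkey} now shows that the functions $\hat\mu_j'=\hat\mu_j\circ\tilde P$ have the same zeros and satisfy (\ref{class}).

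3. \emph{Return to $\mu_j$.} By (i), $P$ is injective, so $\tilde P(Y)$ is dense in $Y$. The set $O_j=\{\hat\mu_j\neq0\}$ is open, so $O_j\cap\tilde P(Y)$ is dense in it. We have shown that $\hat\mu_j$ satisfies (\ref{class}) for $y,z\in O_j\cap\tilde P(Y)$. By continuity it does so for all $y,z\in O_j$. By Lemma \ref{Lclass}, $O_j$ is an open subgroup and $\mu_j=\gamma_j*m_{A(X,O_j)}$ with $\gamma_j\in\Gamma(X)$.

The open and closed subgroups $O_1$ and $O_2$ have the same intersection with a dense subgroup, so they coincide. Put $H=A(X,O_1)$. The indicators of $O_1$ and $O_2$ satisfy (\ref{heyde}), so $(m_H,m_H)$ is symmetric. Comparing supports in (\ref{conv}), we get $(I-\alpha)(H)=2H+(I+\alpha)(H)$. Thus $H$ is admissible.
\end{proof}

The following consequence contains the theorem for discrete groups \cite{Fdisc} and the sufficiency in Theorem B. It also covers the groups of \cite[Theorem 3.1]{F21}.

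\begin{corollary}\label{Cpos}
Suppose that every compact subgroup of $X$ is topologically isomorphic to a group of the form $(\ref{prod})$. Then the Heyde theorem holds for every $\alpha$ satisfying $(\ref{ker})$.
\end{corollary}

\begin{proof}
The group $X$ has no elements of order $2$. Let $K=\prod K_p$ be admissible. Passing to $p$-components, we get $K_p=2K_p\subset(I-\alpha)(K_p)$. Since $K_p$ is finite, $I-\alpha$ is an automorphism of $K_p$. Then the injective maps $\alpha$ and $I+\alpha$ send $K_p$ into itself, and hence onto itself. This gives (ii).
\end{proof}

\begin{remark}
Let $X$ be the group of $p$-adic numbers, so that $\alpha$ is a nonzero $p$-adic number. If $|1-\alpha|_p\ge|2|_p$, then all compact subgroups are admissible. Otherwise only $\{0\}$ is. So for $p>2$ the Heyde theorem holds if and only if $|\alpha|_p=|1+\alpha|_p=1$, and for $p=2$ it holds if and only if $\alpha\equiv1\pmod4$. This recovers the criterion of \cite{Fpadic}.
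\end{remark}

\section{The Heyde theorem on compact Abelian groups}

For compact groups, condition (ii) can be expressed by polynomial equations. We do this for groups on which multiplication by $2$ is an automorphism. They include all compact connected groups without elements of order $2$, and all compact totally disconnected groups with trivial $2$-component.

Let $\mathcal Q$ be the set of polynomials $Q\in\Z[t]$ with leading coefficient $\pm1$ such that
$$Q(0)=\pm1,\qquad2^{\deg Q}Q(1/2)=\pm1.$$
The last two conditions say that $t$ and $2t-1$ are algebraic units for every root $t$ of $Q$. The set $\mathcal Q$ is closed under multiplication and contains $t-1$.

\begin{theorem}\label{compact}
Let $X$ be a compact Abelian group on which multiplication by $2$ is an automorphism, and let $\alpha\in\Aut(X)$. Put $\tau=\frac12(I+\tilde\alpha)$ and $K_\alpha=\bigcap_{m\ge1}(I-\alpha)^m(X)$. The Heyde theorem holds for $(X,\alpha)$ if and only if
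\begin{itemize}
\item[\rm(a)] for each $y\in Y$ there is $Q\in\mathcal Q$ with $Q(\tau)y=0$;
\item[\rm(b)] $I-\alpha$ is injective on $K_\alpha$.
\end{itemize}
\end{theorem}

\begin{proof}
By compactness $(I-\alpha)(K_\alpha)=K_\alpha$, so $K_\alpha$ is admissible. Any admissible $K$ satisfies $2^mK\subset(I-\alpha)^m(X)$ for all $m$, and hence $K\subset K_\alpha$. Thus (b) is the first requirement of (ii). Further, (a) implies $\tau(Y)=Y$, which is (\ref{ker}). So it suffices to prove that, under (b), the other two requirements of (ii) are equivalent to (a).

Assume (b) and apply Lemma \ref{Ldelta} with $G=K_\alpha$. The character group of $K_\alpha$ is $W=Y/Y_1$, where $Y_1=\bigcup_m\Ker(I-\tau)^m$. On $W$ the map $I-\tau$ is invertible, and $\tilde\delta=\tau(I-\tau)^{-1}$. The two requirements say that $\eta(K)=K$ for every closed $\delta$-invariant subgroup $K\subset K_\alpha$. By duality, this means that $\tilde\eta^{-1}(M)\subset M$ for every $\tilde\delta$-invariant subgroup $M\subset W$. Equivalently,
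$$y\in\tilde\eta\,\Z[\tilde\delta]\,y\quad\text{for every }y\in W.$$
In other words, each $y\in W$ is annihilated by $q(\tilde\delta)$ for some $q\in\Z[s]$ with $q(0)=q(1)=q(-1)=1$. We may allow the values $\pm1$ here, since $q$ can be replaced by $q^2$.

Consider the mutually inverse substitutions
\begin{equation}\label{subst}
Q(t)=(1-t)^dq\Bigl(\frac t{1-t}\Bigr),\qquad q(s)=(1+s)^dQ\Bigl(\frac s{1+s}\Bigr)
\end{equation}
on integer polynomials of degree at most $d$. Under them $Q(0)=q(0)$ and $2^dQ(1/2)=q(1)$, and the coefficient of $t^d$ in $Q$ is $(-1)^dq(-1)$. Also $Q(\tau)=(I-\tau)^dq(\tilde\delta)$ on $W$. So our condition is (a) with $W$ in place of $Y$. Multiplying $Q$ by powers of $t-1$, we see that it is equivalent to (a).
\end{proof}

An automorphism $\alpha$ of a compact totally disconnected group is called \emph{equicontinuous} if the open subgroups $V$ with $\alpha(V)=V$ form a base at zero. Equivalently, $Y$ is a union of finite $\tilde\alpha$-invariant subgroups.

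\begin{corollary}\label{Ctd}
Let $X$ be a compact totally disconnected Abelian group with trivial $2$-component. The Heyde theorem holds for $(X,\alpha)$ if and only if $\alpha$ is equicontinuous and $(I+\alpha)(X)=X$.
\end{corollary}

\begin{proof}
If (a) holds, then each $\Z[\tau]y$ is a finitely generated torsion group, hence finite. It is $\tilde\alpha$-invariant. The map $\tau$ is surjective on it, and so is injective on it. Thus $\alpha$ is equicontinuous and $I+\tilde\alpha$ is injective, that is, $(I+\alpha)(X)=X$.

Conversely, let the two conditions hold, and let $V$ be an open $\alpha$-invariant subgroup. Then $I+\alpha$ is bijective on the finite group $X/V$, whose order is odd. The image $\bar K$ in $X/V$ of an admissible subgroup $K$ satisfies $\bar K\subset(I-\alpha)(\bar K)$. Hence $I-\alpha$, $\alpha$ and $I+\alpha$ are automorphisms of $\bar K$. Letting $V$ shrink to zero, we obtain (i) and (ii).
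\end{proof}

\begin{corollary}\label{Csol}
Let $X$ be a finite-dimensional compact connected Abelian group without elements of order $2$. The Heyde theorem holds for $(X,\alpha)$ if and only if $I-\alpha$ is injective on $K_\alpha$ and, for every eigenvalue $\lambda$ of $\tilde\alpha$ on $Y\otimes\Q$, both $\lambda$ and $(1+\lambda)/2$ are algebraic units.
\end{corollary}

\begin{proof}
If (a) holds, then a single $Q\in\mathcal Q$ annihilates $\tau$ on $Y\otimes\Q$, so the eigenvalues are as stated. Conversely, if they are as stated, then the characteristic polynomial of $\tau$ belongs to $\mathcal Q$.
\end{proof}

\begin{remark}
In dimension $1$ only $\alpha=I$ satisfies these conditions. If $Y=\Q^d$, then (b) is automatic. For $d=2$, write the characteristic polynomial of $\tilde\alpha$ as $t^2+bt+c$. The conditions become $b\in2\Z$, $c=\pm1$ and $1-b+c=\pm4$. So the Heyde theorem holds exactly when this polynomial is one of
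$$(t-1)^2,\qquad t^2+6t+1,\qquad t^2+4t-1,\qquad t^2-4t-1.$$
The example in \cite[Proposition 4.2]{F21} has the second of them.
\end{remark}

We can now extend Theorem B to a class that contains all compact, all connected and all compactly generated groups without elements of order $2$.

\begin{corollary}
Let $X=\R^n\times D\times C$, where $D$ is discrete and $C$ is compact, and suppose that $X$ has no elements of order $2$. The Heyde theorem holds for every $\alpha$ satisfying $(\ref{ker})$ if and only if $C$ is topologically isomorphic to a group of the form $(\ref{prod})$.
\end{corollary}

\begin{proof}
Sufficiency follows from Corollary \ref{Cpos}. For necessity it is enough to find a counterexample on a direct factor of $X$, because $\alpha$ can be extended by the identity on the complement. If $C$ is totally disconnected, use Theorem B.

Otherwise the character group $H$ of $C$ has an element of infinite order. Since $2H=H$, the $2$-primary part of the torsion subgroup of $H$ is divisible and splits off. Let $H'$ be a complement, and let $C'$ be the corresponding direct factor of $C$. Multiplication by $2$ is an automorphism of $C'$, and $H'$ has an element $y$ of infinite order. Take $\alpha=-2I$ on $C'$. Then (\ref{ker}) holds and $\tau=-\frac12I$. No polynomial in $\mathcal Q$ vanishes at $-\frac12$, so (a) fails for $y$.
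\end{proof}

\section{Symmetric pairs for automorphisms with small invariant subgroups}

When the conditions of Theorem \ref{main} fail, one may still ask for a list of all symmetric pairs. We do not answer this question in general. The next theorem answers it for every automorphism of every discrete group without elements of order $2$. It also answers it for every equicontinuous automorphism of a compact totally disconnected group with trivial $2$-component. The form of the answer is the one found in \cite[Theorem 2.1]{F25a} and \cite[Theorem 2.1]{F26}, and the groups of those two theorems are special cases.

\begin{theorem}\label{all}
Let $\alpha\in\Aut(X)$. Suppose that $X$ has a base at zero consisting of compact open subgroups $V$ such that $\alpha(V)=V$ and $X/V$ has no elements of order $2$. A pair $(\mu_1,\mu_2)$ is symmetric if and only if
$$\mu_j=\lambda*E_{x_j},\quad j=1,2,\qquad x_1+\alpha x_2=0,$$
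where $\lambda$ is supported in a closed subgroup $G$ and is invariant under a compact subgroup $K$ satisfying
$$(I+\alpha)(G)\subset K\subset G,\qquad(I-\alpha)(K)=K.$$
\end{theorem}

\begin{proof}
\emph{Sufficiency.} The shifts multiply both sides of (\ref{heyde}) by $(x_1+x_2,u)$, so we may assume that $x_1=x_2=0$. The function $f=\hat\lambda$ vanishes outside $O=A(Y,K)$ and is periodic with respect to $A(Y,G)$. Since $(I+\tilde\alpha)(O)\subset A(Y,G)$, we have
\begin{equation}\label{per}
f(u\pm\tilde\alpha v)=f(u\mp v),\qquad u\in Y,\ v\in O.
\end{equation}
If one side of (\ref{heyde}) is nonzero, then $(I-\tilde\alpha)v\in O$. Hence $v\in O$, because $(I-\alpha)(K)=K$. By (\ref{per}), both sides then equal $f(u+v)f(u-v)$.

\emph{Necessity.} Take $x_2\in\sigma(\mu_2)$ and put $\lambda=\mu_2*E_{-x_2}$. Let $G$ be the closed subgroup generated by $\sigma(\lambda)$, and let $K$ be the closure of $(I+\alpha)(G)$. Choose a decreasing base $V_1\supset V_2\supset\dots$ of subgroups as in the hypothesis, and apply Lemma \ref{Ldisc} in each $X/V_m$. The image of $K$ there is the subgroup $F$ of that lemma.

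It follows that each $\lambda*m_{V_m}$ is $K$-invariant, and hence so is $\lambda$. Thus $K$ lies in the stabilizer $H=\{x:\lambda*E_x=\lambda\}$, which is a compact subgroup of $G$. We also get $(I-\alpha)(K)+V_m=K+V_m$ for all $m$, whence $(I-\alpha)(K)=K$. The sets
$$\{x:\mu_1*m_{V_m}=\lambda*m_{V_m}*E_x\}$$
are nonempty, compact and decreasing. A point $x_1$ of their intersection satisfies $\mu_1=\lambda*E_{x_1}$.

Put $z=x_1+\alpha x_2$. Set $u=0$ in (\ref{heyde}) and use (\ref{per}). We find that $(2z,v)=1$ whenever $\hat\lambda(v)\ne0$, so $2z\in H$. The images of $H$ in the groups $X/V_m$ are finite of odd order, so $2H=H$. Since $X$ has no elements of order $2$, we get $z\in H$. It remains to replace $x_1$ by $x_1-z$.
\end{proof}

For compact groups the hypothesis on $\alpha$ cannot be weakened.

\begin{proposition}
Let $X$ be a compact totally disconnected Abelian group with trivial $2$-component, and let $\alpha\in\Aut(X)$. The members of every symmetric pair are shifts of each other if and only if $\alpha$ is equicontinuous.
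\end{proposition}

\begin{proof}
One implication is contained in Theorem \ref{all}. Suppose that the members of every symmetric pair are shifts of each other. The constructions in cases 1 and 3 of the proof of necessity in Theorem \ref{main} do not use (\ref{ker}). They show that $I-\alpha$ is injective on $K_\alpha$, and that $(I+\delta)(K)=K$ for every closed $\delta$-invariant subgroup $K\subset K_\alpha$.

As in the proof of Theorem \ref{compact}, each $y\in W$ then lies in $(I+\tilde\delta)\Z[\tilde\delta]y$. So it is annihilated by $q(\tilde\delta)$ for some $q\in\Z[s]$ with $q(-1)=1$. By (\ref{subst}), and after multiplication by a power of $t-1$, each $y\in Y$ is annihilated by $Q(\tau)$ for a monic $Q\in\Z[t]$. Since $Y$ is a torsion group, $\Z[\tau]y$ is finite. Thus $\alpha$ is equicontinuous.
\end{proof}

\end{document}
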